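# A Short Proof of the Distortion Rate Formula for Cyclostationary Gaussian Processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** A short proof is given of the theorem of Kipnis, Goldsmith and Eldar that expresses the distortion rate function (DRF) of a cyclostationary Gaussian process through reverse waterfilling over its polyphase spectrum. The theorem involves two limits, one in the time horizon and one in the number $M$ of samples per period. We obtain the first by coupling the eigenvalues of a finite block with those of the spectrum, and the second from the triangle inequality. The proof needs no integral equations, eigenvalue perturbation bounds, Toeplitz distribution theorem or coding theorem. It also shows that the error is $O(M^{-1/2})$ uniformly in the rate, and that the limit formula holds without the Lipschitz assumption for mean-square continuous sources.

## I. INTRODUCTION

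The distortion rate function (DRF) of a source specifies how accurately it can be reproduced from a description of a given rate. For a stationary Gaussian source under quadratic distortion, it is found by reverse waterfilling over the power spectral density (PSD) [2], [3]. Modulated signals, however, typically have statistics that vary periodically in time. Such processes are called *cyclostationary* (CS) [4].

Kipnis, Goldsmith and Eldar [1] extended the waterfilling formula to CS Gaussian processes. In discrete time, the PSD is replaced by the eigenvalues of the spectral matrix of the polyphase components [1, Thm. 1]. Their main result [1, Thm. 2] treats continuous time: if the source is sampled $M$ times per period, the discrete-time expression converges to the DRF as $M\to\infty$. The discrete-time formula has since been used to study asynchronously sampled sources [5], [6].

The proof in [1] has two stages. The first quotes the waterfilling formula for stationary vector sources and transfers it to CS sources by a coding theorem for asymptotically mean stationary processes. Formulas of this kind are usually derived from Szegő's theorem on Toeplitz matrices [3], [7]. The second stage compares the eigenvalues of two Fredholm operators one at a time, using a perturbation bound of Weyl and Wielandt. This stage is delicate, because the comparison must be uniform in the time horizon, while the number of eigenvalues above the water level grows with the horizon.

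In this paper we prove both theorems, starting from the DRF of a finite Gaussian vector. Each stage is replaced by one observation:

- Waterfilling minimizes a cost that is *linear* in the eigenvalues. A rate allocation for a finite block can therefore be reused for the spectrum, and conversely. This gives the discrete-time formula.
- A test channel for one source can be reused for any source close to it in mean square. Applied to the sample-and-hold approximation, this gives the continuous-time formula.

Both observations have precedents. The first is a rate-allocation form of the Berezin–Lieb inequalities [8], [9], which are a known route to Szegő-type theorems; see, for example, [10]. The smoothed spectrum that appears in it is familiar from Fourier transform coding [11]. The second is the continuity of the DRF in a transportation distance, which goes back to Gray, Neuhoff and Shields [12]. A sample-and-hold argument is also outlined, for a related sampling problem, in [13, App. C]. Our contribution is to combine these ideas into a complete proof with explicit error bounds. Both are proved here in the form we need.

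Section II fixes notation and states the two textbook facts we use. Section III presents the theorems, and Section IV concludes. The proofs occupy Appendices A and B. Appendix C checks that our definition of the spectral matrix agrees with the formulas in [1].

## II. DEFINITIONS AND NOTATIONS

Sources are real and have zero mean. Logarithms are natural, so rates are in nats. Integrals in $\phi$ are over $[-\frac12,\frac12]$.

### A. Cyclostationary Processes

A Gaussian sequence $X[\cdot]$ is CS with period $M$ if the vectors
$$\mathbf X[n]=(X[Mn],\dots,X[Mn+M-1])^T$$
form a stationary sequence. Their coordinates are the *polyphase components* (PC). As in [1], we consider sources whose PCs have a spectral density, called the *PSD-PC matrix*. This is an integrable, Hermitian, positive semidefinite $M\times M$ function $\mathbf S(\phi)$ such that
$$\boldsymbol\Gamma[j]\triangleq\mathbb E\,\mathbf X[n+j]\mathbf X[n]^T=\int \mathbf S(\phi)e^{2\pi i j\phi}\,d\phi. \tag{1}$$
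We denote its eigenvalues by $\lambda_1(\phi)\le\dots\le\lambda_M(\phi)$. We write $\lambda$ for the random variable $\lambda_m(\phi)$, where $(m,\phi)$ is uniform on $\{1,\dots,M\}\times[-\frac12,\frac12]$.

A measurable Gaussian process $X(\cdot)$ of bounded variance is CS with period $T_0$ if $R_X(t,\tau)\triangleq\mathbb E X(t+\tau)X(t)$ is $T_0$-periodic in $t$. Its average power is $\sigma^2\triangleq T_0^{-1}\int_0^{T_0}R_X(t,0)\,dt$. Its time-varying spectral density $S_X^t(f)$ is the Fourier transform of $R_X(t,\cdot)$.

For $h=T_0/M$, the samples $X(nh)$ form a CS sequence with period $M$. Their PSD-PC matrix is the matrix of [1, Thm. 2], with entries
$$\mathbf S_{m+1,r+1}(\phi)=\frac1{T_0}\sum_{k\in\mathbb Z}S_X^{rh}\!\left(\frac{\phi-k}{T_0}\right)e^{2\pi i(m-r)\frac{\phi-k}{M}},\qquad 0\le m,r<M \tag{2}$$
(see Appendix C). The proofs use only property (1). The error of holding each sample for $h$ time units is
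$$\delta_M^2\triangleq\frac1{T_0}\int_0^{T_0}\mathbb E\big(X(t)-X(h\lfloor t/h\rfloor)\big)^2dt.$$

### B. The Distortion-Rate Function

For a square-integrable random element $U$ of a separable Hilbert space and $B\ge0$, let
$$\Delta(U,B)\triangleq\inf\big\{\mathbb E\|U-Y\|^2:\ I(U;Y)\le B\big\}.$$
If $U$ takes values in a closed subspace, then $\Delta(U,B)$ may be computed within that subspace. Indeed, projecting $Y$ onto it increases neither the error nor the mutual information.

For an interval $J$ of length $|J|$, let $X_J$ be the restriction of $X(\cdot)$ to $J$. We regard it as an element of $L^2(J)$ with the norm $\|x\|^2=|J|^{-1}\int_Jx(t)^2dt$. The DRF at $R$ nats per time unit is
$$D(R)\triangleq\lim_{|J|\to\infty}D_J(R),\qquad D_J(R)\triangleq\Delta(X_J,|J|R).$$
The windows $J=[-T,T]$ of [1] are a special case, and the existence of the limit is part of what we prove. In discrete time, $J$ is a block of $|J|$ consecutive integers, the integral becomes a sum, and the rate $\bar R$ is in nats per symbol.

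### C. Reverse Waterfilling

For an integrable random variable $\alpha\ge0$ and a budget $b>0$, define
$$W(\alpha,b)\triangleq\mathbb E\min\{\alpha,\theta\},\qquad\text{where}\quad \tfrac12\,\mathbb E\log^+(\alpha/\theta)=b. \tag{3}$$
If $b=0$, or if $\alpha=0$ almost surely, we set $W(\alpha,b)=\mathbb E\alpha$. Otherwise, $\frac12\mathbb E\log^+(\alpha/\theta)$ decreases continuously and strictly from $\infty$ to $0$ as $\theta$ runs over $(0,\operatorname{ess\,sup}\alpha)$. Hence the water level $\theta$ is unique, and $W(\alpha,b)$ is continuous in $b>0$.

We use the following two facts.

**Gaussian vectors** [14, Thm. 10.3.3, after a rotation]. Let $U$ be a zero-mean Gaussian vector in $\mathbb R^d$, with the norm $\|x\|^2=d^{-1}\sum_j x_j^2$. Let $\mu$ be drawn uniformly from the list of the $d$ eigenvalues of its covariance matrix. Then
$$\Delta(U,db)=W(\mu,b). \tag{4}$$

**Fejér's theorem** [15, Ch. I.2]. The Fejér means of an integrable function converge to it in $L^1$. Applied to each entry of $\mathbf S$, and with $\|\cdot\|_{\rm op}$ the operator norm, this gives
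$$\varepsilon_N\triangleq\int\|\mathbf S_N(\phi)-\mathbf S(\phi)\|_{\rm op}\,d\phi\to0,\qquad \mathbf S_N(\phi)\triangleq\sum_{|j|<N}\Big(1-\frac{|j|}N\Big)\boldsymbol\Gamma[j]e^{-2\pi ij\phi}. \tag{5}$$

## III. MAIN RESULTS

We begin with discrete time. Let $D^{(N)}(\bar R)$ denote $D_J(\bar R)$ when $J$ consists of $N$ whole periods.

**Theorem 1.** *Let $X[\cdot]$ be a Gaussian CS sequence with period $M$ and PSD-PC matrix $\mathbf S$. For every $N\ge1$ and $\bar R\ge0$,*
$$W(\lambda,\bar R)\le D^{(N)}(\bar R)\le W(\lambda,\bar R)+\varepsilon_N. \tag{6}$$
*The DRF of $X[\cdot]$ is $W(\lambda,\bar R)$. In parametric form,*
$$D(\theta)=\frac1M\sum_{m=1}^M\int\min\{\lambda_m(\phi),\theta\}\,d\phi,\qquad \bar R(\theta)=\frac1{2M}\sum_{m=1}^M\int\log^+\frac{\lambda_m(\phi)}\theta\,d\phi.$$

*Proof sketch.* We place the eigenvalues of the block and those of the spectrum on one probability space, and use the optimal rate allocation of each for the other. Appendix A proves (6). Incomplete periods at the ends of the window are handled in Appendix B.

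We now turn to continuous time.

**Theorem 2.** *Let $X(\cdot)$ be a Gaussian CS process with period $T_0$. For $M\ge1$, let $\lambda_m(\phi)$ be the eigenvalues of the PSD-PC matrix of its samples $X(nT_0/M)$. Define $D_M(R)$ parametrically by*
$$D_M=\frac1M\sum_{m=1}^M\int\min\{\lambda_m(\phi),\theta_M\}\,d\phi,\qquad R=\frac1{2T_0}\sum_{m=1}^M\int\log^+\frac{\lambda_m(\phi)}{\theta_M}\,d\phi,$$
*that is, $D_M(R)=W(\lambda,RT_0/M)$. Suppose that $R_X(t,\tau)$ is Lipschitz in $\tau$ with constant $L$ or, more generally, that $\delta_M\to0$. Then the DRF exists, and*
$$D(R)=\lim_{M\to\infty}D_M(R)$$
*uniformly in $R\ge0$. Moreover, for every $M$ and $R$,*
$$\Big|\sqrt{D(R)}-\sqrt{D_M(R)}\Big|\le\delta_M, \tag{7}$$
*and in the Lipschitz case $\delta_M\le\sqrt{LT_0/M}$.*

*Proof sketch.* By Theorem 1, $D_M$ is the DRF of the sample-and-hold process. This process lies at root-mean-square distance $\delta_M$ from $X(\cdot)$, and the triangle inequality gives (7). See Appendix B.

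### Discussion

The Lipschitz case of Theorem 2 is the main theorem of [1], now with an error bound. Since $D(R)\le\sigma^2$, inequality (7) gives $|D(R)-D_M(R)|\le\delta_M(2\sigma+\delta_M)$. The spectrum may be unbounded or rank deficient, and the correlations need not be summable.

The Lipschitz condition serves only to estimate $\delta_M$. By bounded convergence, $\delta_M\to0$ whenever $X(\cdot)$ is mean-square continuous at almost every $t$. This includes pulse-amplitude modulation with a rectangular pulse, whose covariance is discontinuous. When the pulse occupies exactly $[0,T_0)$, we have $\delta_M=0$, and so $D=D_M$ for every $M$.

## IV. CONCLUSIONS

We gave a self-contained proof of the waterfilling formula for CS Gaussian processes, in discrete and in continuous time. Each limit in the formula is controlled by taking a solution of one optimization problem and using it in a nearby one. The resulting errors are the Fejér approximation error of the spectrum and the sample-and-hold error of the source. Neither depends on the rate.

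## APPENDIX A

This appendix proves (6). We first write waterfilling as a minimization whose cost is linear in $\alpha$.

**Lemma 1.** *Among all random variables $\rho\ge0$ on the same probability space as $\alpha$ with $\mathbb E\rho\le b$, the minimum of $\mathbb E[\alpha e^{-2\rho}]$ is $W(\alpha,b)$. It is attained by a function of $\alpha$.*

*Proof.* If $b=0$ or $\alpha=0$ almost surely, take $\rho=0$. Otherwise, let $\theta$ be as in (3). The convex function $x\mapsto\alpha e^{-2x}+2\theta x$ is minimized over $x\ge0$ at $\rho^*=\frac12\log^+(\alpha/\theta)$. Moreover, $\alpha e^{-2\rho^*}=\min\{\alpha,\theta\}$ and $\mathbb E\rho^*=b$. Hence every admissible $\rho$ satisfies
$$\mathbb E[\alpha e^{-2\rho}]\ge\mathbb E[\alpha e^{-2\rho^*}]+2\theta(b-\mathbb E\rho)\ge W(\alpha,b),$$
with equality for $\rho=\rho^*$. ∎

**The coupling.** Let $\boldsymbol\Sigma$ be the covariance matrix of $(\mathbf X[0],\dots,\mathbf X[N-1])$. Let $\mu_k$, $1\le k\le NM$, be its eigenvalues, with orthonormal eigenvectors $\mathbf w_k$.

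Let $\mathbf v_m(\phi)$ be orthonormal eigenvectors of $\mathbf S(\phi)$ for the eigenvalues $\lambda_m(\phi)$. They can be chosen measurably, for instance by applying Gram–Schmidt to the columns of the spectral projections. Define the vectors
$$\mathbf u_m(\phi)\triangleq\big(e^{2\pi in\phi}\,\mathbf v_m(\phi)\big)_{n=0}^{N-1}\in\mathbb C^{NM}.$$
The $(n,l)$ block of $\mathbf u_m\mathbf u_m^*$ is $e^{2\pi i(n-l)\phi}\mathbf v_m\mathbf v_m^*$. Since $\sum_m\mathbf v_m\mathbf v_m^*=\mathbf I$ and $\sum_m\lambda_m\mathbf v_m\mathbf v_m^*=\mathbf S$, equation (1) gives
$$\mathbf u_m^*\mathbf u_m=N,\qquad\sum_m\int\mathbf u_m\mathbf u_m^*\,d\phi=\mathbf I,\qquad\sum_m\int\lambda_m\mathbf u_m\mathbf u_m^*\,d\phi=\boldsymbol\Sigma. \tag{8}$$

Draw $(k,m,\phi)$ with density
$$p(k,m,\phi)=\frac{|\mathbf w_k^*\mathbf u_m(\phi)|^2}{NM},$$
and set $\mu=\mu_k$ and $\lambda=\lambda_m(\phi)$. By the first identity in (8), $\sum_kp=1/M$, so $(m,\phi)$ is uniform. By the second, $\sum_m\int p\,d\phi=1/(NM)$, so $k$ is uniform. Thus $\lambda$ has the law specified in Section II-A, and (4) gives $D^{(N)}(\bar R)=W(\mu,\bar R)$.

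The third identity in (8) and the expansion $\boldsymbol\Sigma=\sum_k\mu_k\mathbf w_k\mathbf w_k^*$ give, respectively,
$$\mathbb E[\lambda\mid k]=\mathbf w_k^*\boldsymbol\Sigma\mathbf w_k=\mu, \tag{9}$$
$$\mathbb E[\mu\mid m,\phi]=\frac1N\mathbf u_m^*\boldsymbol\Sigma\mathbf u_m=\mathbf v_m^*\mathbf S_N\mathbf v_m\le\lambda+\|\mathbf S_N(\phi)-\mathbf S(\phi)\|_{\rm op}. \tag{10}$$
The second equality in (10) holds because the block $\boldsymbol\Gamma[j]$ occurs $N-|j|$ times in $\boldsymbol\Sigma$. The inequality holds because $\mathbf v_m^*\mathbf S\mathbf v_m=\lambda$.

**The two bounds.** Let $\rho$ be optimal for $\mu$ in Lemma 1, with $b=\bar R$. It is a function of $k$, so (9) gives
$$W(\lambda,\bar R)\le\mathbb E[\lambda e^{-2\rho}]=\mathbb E[\mu e^{-2\rho}]=W(\mu,\bar R).$$
Now let $\rho$ be optimal for $\lambda$. It is a function of $(m,\phi)$, and $e^{-2\rho}\le1$, so (10) gives
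$$W(\mu,\bar R)\le\mathbb E[\mu e^{-2\rho}]\le\mathbb E[\lambda e^{-2\rho}]+\varepsilon_N=W(\lambda,\bar R)+\varepsilon_N.$$
This proves (6). ∎

## APPENDIX B

This appendix proves Theorem 2 and completes the proof of Theorem 1.

**Lemma 2.** *If $U$ and $V$ are jointly distributed square-integrable elements of a separable Hilbert space, then for every $B\ge0$,*
$$\Big|\sqrt{\Delta(U,B)}-\sqrt{\Delta(V,B)}\Big|\le\sqrt{\mathbb E\|U-V\|^2}.$$

*Proof.* Take any channel from $U$ to $Y$ with $I(U;Y)\le B$, and apply it so that $V\to U\to Y$ is a Markov chain. Data processing gives $I(V;Y)\le B$. Therefore
$$\sqrt{\Delta(V,B)}\le\sqrt{\mathbb E\|V-Y\|^2}\le\sqrt{\mathbb E\|V-U\|^2}+\sqrt{\mathbb E\|U-Y\|^2}.$$
Take the infimum over the channel, and then exchange the roles of $U$ and $V$. ∎

**Proof of Theorem 2.** Fix $M$ and $R$, and put $h=T_0/M$. Suppose that $J$ contains exactly $N\ge1$ whole periods $[nT_0,(n+1)T_0)$. Define $Z(t)=X(h\lfloor t/h\rfloor)$ on these periods, and $Z(t)=0$ on the rest of $J$. The rest lies within two periods, so
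$$\mathbb E\|X_J-Z\|^2\le\delta_M^2+\frac{2T_0\sigma^2}{|J|}. \tag{11}$$

The waveform $Z$ lies in an $NM$-dimensional space of step functions. The squared norm of such a function is $NT_0/|J|$ times the mean square of its $NM$ step heights. The step heights of $Z$ are $N$ whole periods of the sampled source. Writing $D^{(N)}$ for the block DRF of that source, we obtain
$$\Delta(Z,|J|R)=\frac{NT_0}{|J|}\,D^{(N)}\!\left(\frac{|J|R}{NM}\right)\ \xrightarrow[|J|\to\infty]{}\ W\!\left(\lambda,\frac{RT_0}M\right)=D_M(R). \tag{12}$$
The limit follows from $NT_0/|J|\to1$, from (5) and (6), and from the continuity of $W(\lambda,\cdot)$. When $R=0$, the budget is identically zero and continuity is not needed.

Lemma 2, together with (11) and (12), yields
$$\limsup_{|J|\to\infty}\Big|\sqrt{D_J(R)}-\sqrt{D_M(R)}\Big|\le\delta_M. \tag{13}$$
The upper and lower limits of $\sqrt{D_J(R)}$ therefore differ by at most $2\delta_M$, for every $M$. If $\delta_M\to0$, they coincide. Then $D(R)$ exists, and (13) becomes (7). Since $D(R)\le\sigma^2$, this implies that $D_M\to D$ uniformly.

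Finally, in the Lipschitz case,
$$\mathbb E\big(X(t)-X(s)\big)^2=\big[R_X(t,0)-R_X(t,s-t)\big]+\big[R_X(s,0)-R_X(s,t-s)\big]\le2L|t-s|.$$
The average of $t-h\lfloor t/h\rfloor$ over a period is $h/2$, so $\delta_M^2\le Lh=LT_0/M$. ∎

**End of the proof of Theorem 1.** The derivation of (13) did not use the assumption on $\delta_M$. Apply it to the step process $X(t)=X[\lfloor t\rfloor]$, for which $T_0=M$ and $\delta_M=0$. On intervals with integer endpoints, this process has the same $D_J$ as the sequence. Hence $D_J(\bar R)\to W(\lambda,\bar R)$. ∎

*Remark.* In [1], the DRF is introduced as the inverse of $\lim_T R_T$, where $R_T$ is the inverse of $D_{[-T,T]}$. This is the same function. Our $D$ is convex, as a limit of convex functions, and it tends to $0$ as $R\to\infty$, because each $D_M$ does. So it is strictly decreasing wherever it is positive. The convergence of the monotone functions $D_{[-T,T]}$ then passes to their inverses.

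## APPENDIX C

This appendix verifies the entry formulas for the PSD-PC matrix. They are preliminaries in [1], and they are needed only to match our statements with the ones given there.

Put $t=rh$ and $s=mh$, and suppose first that $S_X^t$ is integrable. By Fourier inversion,
$$\mathbb E\,X(jT_0+s)X(t)=\int_{\mathbb R}S_X^t(f)\,e^{2\pi if(jT_0+s-t)}\,df.$$
Substituting $f=(\phi-k)/T_0$ and summing over $k\in\mathbb Z$ turns this into (1) with the entries (2). The same substitution in discrete time gives the entries in [1, Thm. 1]. Expanding $S_X^t$ in its Fourier series in $t$ gives the second form of the entries in [1, Thm. 2].

Integrability of $S_X^t$ is not an additional hypothesis. Suppose only that $X(\cdot)$ is mean-square continuous, as it is in the Lipschitz case, and that $R_X(t,\cdot)$ lies in $L^1$ or $L^2$, so that $S_X^t$ is defined. Let $Y$ be $X$ convolved with the Fejér kernel whose Fourier transform is $(1-|f|/\Lambda)^+$. The computation above shows that the sequences $Y(jT_0+s)$ and $X(jT_0+t)$ have a cross-spectral density. It is given by (2), with $S_X^t(f)$ replaced by the integrable function $(1-|f|/\Lambda)^+S_X^t(f)$.

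By the Cauchy–Schwarz inequality, replacing $Y$ by $X$ changes the cross-spectral measure, in total variation, by at most
$$\sqrt{\mathbb E\big(Y(s)-X(s)\big)^2\;\mathbb E X(t)^2}.$$
This tends to $0$ as $\Lambda\to\infty$. So the PSD-PC matrix exists, and its entries are the $L^1$ limits of the weighted versions of (2). The weighted sums are averages of partial sums, so their limit agrees with the ordinary sum of (2) almost everywhere that the latter converges.
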